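\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\lm}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ae}{\mathcal{A}^\e}
\newcommand{\Le}{{\mathcal{L}^\e}}
\newcommand{\Ah}{A^{\rm hom}}
\newcommand{\Oi}{{\Omega^\e_{\rm in}}}
\newcommand{\Ol}{{\Omega^\e_{\rm lay}}}
\newcommand{\Oz}{{\Omega^\e_0}}
\newcommand{\Oo}{{\Omega^\e_1}}
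\newcommand{\Os}{{\Omega^\e_\sharp}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\sums}{\sum\nolimits^{*}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[High contrasts and cut inclusions]{Homogenization of high contrast spectral problems with cut inclusions:\\ an absorbing interface in a lossless medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A periodic composite with high contrast in stiffness and density is studied in a bounded domain of dimension $n\ge3$, when its inclusions are cut by a curved interface. The problem is self-adjoint, but the homogenized operator governing the order $\e$ corrections to the eigenvalues is shown to be dissipative: it contains an interface condition whose explicit coefficient has a positive imaginary part. The two-scale modes are therefore resonances and not limits of eigenfunctions. Their spectral measures have absolutely continuous limits, their energy passes to the cut inclusions over times of order $\e^{-1}$, and the true eigenfunctions concentrate at the interface. Convergence of eigenfunctions is shown to fail in the classical double-porosity model as well, where a Lorentzian line of explicit width is obtained. The results hold in probability with respect to the position of the lattice and, for the doubly high contrast, the stiffness of the matrix.
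\end{abstract}

\maketitle

{\scriptsize
\emph{2020 Mathematics Subject Classification.} Primary: 35B27; Secondary: 35B34, 35P20, 11P21

\emph{Key words.} Homogenization, high contrast, boundary layers, resonances, lattice points
}

\section{Introduction}

Soft inclusions in a stiff periodic matrix can resonate at frequencies for which the wavelength in the matrix is much larger than the period $\e$. For the spectral problem
\begin{equation}\label{main}
-\operatorname{div}(a_\e\nabla u)=\lm\rho_\e u\ \text{ in }\Om,\qquad u|_{\p\Om}=0,
\end{equation}
with $a_\e=\e^2$ in the inclusions and $\rho_\e=1$ (double porosity), Zhikov \cite{Zh} identified a self-adjoint two-scale limit operator and proved spectral convergence. Error estimates are now available in the whole space \cite{CC,CKS} and in bounded domains \cite{Fu}. Babych, Kamotski and Smyshlyaev \cite{BKS} considered the doubly high contrast $a_\e=\e$, $\rho_\e=\e^{-1}$. They constructed eigenvalues $\lm_0+\e\lm_1+O(\e^{5/4})$, with $\lm_0$ determined by a single inclusion and $\lm_1$ by a self-adjoint homogenized operator.

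These theories leave a basic question open: are the two-scale modes close to true eigenfunctions? When a piece of composite is cut to a given shape, the inclusions on its surface are cut too, and the known answers require that such inclusions be avoided. The convergence of eigenfunctions announced in \cite[Section 5]{BKS} assumes that they are removed. For a defect in a double-porosity medium, Kamotski and Smyshlyaev \cite{KS} construct approximate eigenfunctions with the cut inclusions kept. The convergence of true eigenfunctions, due to Cherdantsev \cite{Ch}, needs the inclusions at the interface to be whole or stiffened. The stated purpose of this restriction is to exclude additional modes localized at the boundary, cf.\ the boundary layer spectrum of \cite{AC}.

We show that the cut inclusions do more than add modes: they change the homogenized problem and destroy its eigenfunctions. Let the composite fill a part $D$ of $\Om$, separated by an interface $\Sigma$ from the rest, which consists of the matrix material. For the doubly high contrast we prove that $\lm_1$ is governed by a problem with the interface condition
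\[
[\text{flux of }v]=(\kappa+\mathbf b\cdot\nu)\,v\ \text{ on }\Sigma,\qquad
\Im\kappa=\pi\lm_0^2\sum_j\frac{\big(\int\phi_j\big)^2}{\int_{\rm cut}|\p_\nu\phi_j|^2}>0 .
\]
Here $\nu$ is the normal, $\mathbf b$ is a real vector, and $\phi_j$ are the normalized Dirichlet eigenfunctions of an inclusion cut at exactly those depths at which it resonates with $\lm_0$. The limit operator has no real spectrum (Theorem \ref{limop}). It is the resolvent limit of the original operators on the spectral scale $\e$ (Theorem \ref{tA}), and it describes an irreversible transfer of energy to the interface (Corollary \ref{cA}). Every eigenfunction with eigenvalue $\lm_0+O(\e)$ concentrates at $\Sigma$ (Theorem \ref{eA}). In the double-porosity model the effect is perturbative, but it still prevents true eigenfunctions from approaching the two-scale ones above the first inclusion resonance (Theorem \ref{eB}). For example, for spherical inclusions and a uniformly convex interface, a simple two-scale eigenvalue is spread into a Lorentzian line of half-width $\e\int_\Sigma\Im\kappa\,v^2$ (Theorem \ref{tB}).

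The medium is exactly periodic in $D$. The theorems hold for all positions of the lattice outside a set whose measure tends to zero with $\e$. For the doubly high contrast the exceptional set is one of pairs: position and matrix stiffness.

Damping by many undamped oscillators with a prescribed spread of frequencies is familiar in structural acoustics \cite{PSR}. Bouchitt\'e, Bourel and Manca \cite{BBM} found a related effect for random resonators in the bulk, by letting a material loss tend to zero after homogenization. Identical resonators along a hyperplane give a self-adjoint limit \cite{KP}. In our problem the spread of frequencies is produced by curvature alone, and it has to be resolved on the scale $\e$. Only about $\e^{2-n}$ of the $\e^{1-n}$ cut inclusions resonate on that scale, and they lie in shells of thickness $\e^2$. We count them by Kendall's averaging over translations \cite{Ke}, see also \cite{CGG}, in a form which controls an $H^{-1}$ norm. For the doubly high contrast they have the critical capacity of \cite{CM}, so each one alters the field around it by order one. We first solve the problem for a complex matrix stiffness. An energy identity then returns the result to the real axis, in the spirit of spectral averaging \cite{SW}.

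Section 2 fixes the setting, and Section 3 introduces $\kappa$ and the limit problems. These are justified in Section 4. Section 5 treats the eigenfunctions. Two technical lemmas are proved in the appendices.

\section{Problem statement and notations}

Let $n\ge3$ and $Q=(-\frac12,\frac12)^n$. The reference inclusion $Q_0$ is a convex domain with real analytic boundary $\Gamma$ and $\overline{Q_0}\subset Q$, and $Q_1=Q\setminus\overline{Q_0}$. Let $\Om\subset\R^n$ be a bounded smooth domain and $\Sigma\subset\Om$ a compact connected real analytic hypersurface. It divides $\Om$ into two domains. We call either of them $D$ and the other $D'$, so that both a finite sample and a defect are covered. Let $d$ be the signed distance to $\Sigma$, positive on the side of $D$, and $\nu=-\nabla d$.

For a shift $s\in Q$ the cells are $x_m+\e Q$, where $x_m=\e(m+s)$, $m\in\Z^n$. The fast variable is $y=(x-x_m)/\e$. The \emph{depth} of a cell is $t_m=d(x_m)/\e$. A cell contained in $\Om$ is \emph{inner} if $t_m>n$, and is a \emph{layer} cell if $|t_m|\le n$. In the latter case $p_m\in\Sigma$ is the point nearest to $x_m$. Each inner or layer cell contains the inclusion
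\[
x_m+\e P_m=(x_m+\e Q_0)\cap D .
\]
The unions of these inclusions over the inner and the layer cells are $\Oi$ and $\Ol$. Put $\Oz=\Oi\cup\Ol$, $\Oo=\Om\setminus\overline{\Oz}$, and
\[
(a_\e,\rho_\e)=(\tau,1)\ \text{ in }\Oo,\qquad (a_\e,\rho_\e)=(\mu\e^2,\mu)\ \text{ in }\Oz .
\]
We consider two cases.
\begin{itemize}
\item[(A)] Doubly high contrast: $\mu=\e^{-1}$, and $\tau$ lies in a compact interval $I\subset(0,\infty)$ of arbitrarily small positive length.
\item[(B)] Double porosity: $\mu=\tau=1$.
\end{itemize}
Let $\Ae$ be the self-adjoint operator of \eqref{main} in $\Le=L^2(\Om,\rho_\e dx)$, with eigenvalues $\lm_k^\e$ and real orthonormal eigenfunctions $u_k^\e$. The symbol $\E$ denotes integration over $s\in Q$. Convergence \emph{in probability} refers to Lebesgue measure in $s$, or in $(s,\tau)\in Q\times I$ when $\tau$ ranges over $I$. In the proofs $\e$ runs through an arbitrary sequence tending to zero.

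The scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$ without subscript are those of $L^2(Q)$ in the variable $y$. A subscript naming a set indicates $L^2$ of that set. For an open $P\subset Q_0$ let $\cG_P$ be the inverse of the Dirichlet Laplacian $-\Delta$ in $L^2(P)\subset L^2(Q)$, and put
\[
K_P(z)=(1-z\cG_P)^{-1}\mathbf 1_P,\qquad B_P(z)=z\,(K_P(z)1,1).
\]
For $P=Q_0$ the subscript is omitted, and $\sigma_D=\{\lm_1^D<\lm_2^D\le\dots\}$ is the Dirichlet spectrum. Zhikov's function is $\beta(\lm)=|Q_1|\lm+B(\lm)$. Throughout we fix
\[
\lm_0>\lm_1^D,\qquad \lm_0\notin\sigma_D,
\]
and assume that $\lm_0/\tau$ is not a Dirichlet eigenvalue of $-\Delta$ in $D'$ for the real $\tau$ considered. Let $\eta=K(\lm_0)1$, so that $-\Delta\eta=\lm_0\eta$ in $Q_0$ and $\eta|_\Gamma=1$. Since $(zK(z))'=K(z)^2$, we have $B'(\lm_0)=\cC:=\int_{Q_0}\eta^2dy$. Finally, $N_j$ are the usual periodic correctors for the perforated cell $Q_1$, extended harmonically into $Q_0$, and $\Ah_{ij}=\int_{Q_1}(\delta_{ij}+\p_iN_j)\,dy$, see \cite[\S3.1]{JKO}.

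\section{Cut inclusions and the limit problems}

A layer inclusion has the shape $P_m=P(p_m,t_m,\e)$, where for $\alpha=(p,t,\e)$
\begin{gather*}
P(\alpha)=\{y\in Q_0:\ d_\alpha(y)>0\},\\
d_\alpha(y)=\e^{-1}d(p-\e t\nu(p)+\e y)=t-y\cdot\nu(p)+O(\e).
\end{gather*}
The function $d_\alpha(y)$ is analytic in all its variables, including at $\e=0$. Let $t_-(p)$ and $t_+(p)$ be the minimum and maximum of $y\cdot\nu(p)$ on $\overline{Q_0}$. As $t$ grows from $t_-$ to $t_+$, the $j$-th Dirichlet eigenvalue of the convex cap $P(p,t,0)$ decreases continuously and strictly from $+\infty$ to $\lm_j^D$. If $\lm_j^D<\lm_0$, it therefore equals $\lm_0$ at exactly one \emph{resonant depth} $t_j(p)$.

Let $h$ be a resonant depth. Let $E$ be the eigenspace of $P(p,h,0)$ for $\lm_0$, and $\Pi$ the orthogonal projection of $L^2(Q)$ onto $E$. Define an operator $G$ in $E$, a vector $e$ and a number $r_h$ by
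\begin{equation}\label{G}
(G\phi,\phi)=\int_{Q_0\cap\{y\cdot\nu=h\}}|\p_\nu\phi|^2,\qquad e=\lm_0\Pi1,\qquad r_h=(G^{-1}e,e).
\end{equation}
Here $G>0$ by uniqueness in the Cauchy problem. Writing $B(p,t)=B_{P(p,t,0)}(\lm_0)$, we set
\begin{equation}\label{kappa}
\kappa(p)=\text{p.v.}\int_{-n}^{n}B(p,t)\,dt+i\pi\sum_h r_h(p),
\end{equation}
where the sum is over the distinct resonant depths. Diagonalizing $G$ gives the formula in the Introduction. A first eigenfunction has non-zero mean, so $\Im\kappa>0$ everywhere.

Call $p\in\Sigma$ regular if the Gauss curvature is non-zero at $p$ and if, near $p$, all the $t_j$ are analytic and any two of them coincide either identically or nowhere. Let $Z$ be the closed set of the remaining points. It is empty if the Gauss curvature never vanishes and either $Q_0$ is a ball or $\lm_0<\lm_2^D$. A \emph{patch} is a sufficiently small open subset of $\Sigma$ whose closure does not meet $Z$.

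\begin{lemma}\label{cut}
(i) The function $\kappa$ is well defined and continuous on $\Sigma$, and $C_0^\infty(\Om\setminus Z)$ is dense in $H_0^1(\Om)$.

(ii) For $p$ in a patch, $B(p,t)-\sum_hr_h(p)/(h(p)-t)$ is continuous in $(p,t)$. Fix $\zeta$ with $\Im\zeta>0$, and let $z=\lm_0+\e\zeta$, $P=P(p,t,\e)$, $|t|\le n$. If $\vartheta:=\min_h|t-h(p)|\ge M\e$ and $M$ is large, then uniformly
\begin{equation}\label{off}
\|K_P(z)\|\le C\vartheta^{-1},\qquad |B_P(z)-B(p,t)|\le C\e\vartheta^{-2}+o(1).
\end{equation}
If $t=h(p)+\e\xi$ with $\xi$ fixed, then in operator norm
\begin{equation}\label{on}
\e K_P(z)\to\lm_0(G_1-\xi G-\zeta)^{-1}\Pi ,
\end{equation}
where $G_1(p)$ is Hermitian in $E$ and continuous in $p$.

(iii) For almost every $p$, none of the numbers $t_j(p)-k\cdot\nu(p)$, $k\in\Z^n\setminus\{0\}$, is a resonant depth or equals $t_\pm(p)$.

(iv) Near $\Sigma\times\{\lm_0\}\times\{0\}$ there is a smooth function $t_1(p,\lm,\e)$ such that $\lm$ is the first eigenvalue of $P(p,t_1(p,\lm,\e),\e)$.
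\end{lemma}

\begin{proof} See Appendix A. \end{proof}

\subsection{Case (A)}
As in \cite[Section 3.1]{BKS}, we assume in addition that $B(\lm_0)=0$. There is then a periodic $\cN$, harmonic in $Q_1$, whose normal derivative on $\Gamma$ equals that of $\eta$. By Green's formula,
\begin{equation}\label{N}
\int_{Q_1}\nabla\cN\cdot\nabla w\,dy=\lm_0\int_{Q_0}\eta w\,dy
\quad\text{for all $w\in H^1_{\rm per}(Q)$ harmonic in $Q_0$}.
\end{equation}
Put $e_0=\int_{Q_1}|\nabla\cN|^2dy$ and $\mathbf b=\lm_0\int_{Q_0}\eta y\,dy-\int_{Q_1}\nabla\cN\,dy$. On $H_0^1(\Om)$ define
\begin{align*}
\ft_\tau[v,\phi]={}&\int_D\Big(\tau\Ah\nabla v\cdot\nabla\bar\phi-\big(\lm_0|Q_1|+e_0\tau^{-1}\big)v\bar\phi\Big)\\
&+\int_{D'}\big(\tau\nabla v\cdot\nabla\bar\phi-\lm_0v\bar\phi\big)-\int_\Sigma(\kappa+\mathbf b\cdot\nu)v\bar\phi .
\end{align*}
The limit problem, for $f\in L^2(D)$, is to find $v\in H_0^1(\Om)$ with
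\begin{equation}\label{lim}
\ft_\tau[v,\phi]=\cC\,(\zeta v+f,\phi)_D\qquad\forall\phi\in H_0^1(\Om).
\end{equation}
For $\tau=1$, $f=0$ and $\zeta=\lm_1$, the equation inside $D$ is the one derived in \cite{BKS}.

\begin{theorem}\label{limop}
For $\tau\in I$, problem \eqref{lim} has the form $(\cH-\zeta)v|_D=f$, where $\cH$ is an m-sectorial operator in $L^2(D)$ with compact resolvent, and
\begin{equation}\label{diss}
\Im(\cH v,v)_D=-\cC^{-1}\int_\Sigma\Im\kappa\,|v|^2 .
\end{equation}
The spectrum of $\cH$ lies in the open lower half-plane. The contraction semigroup $e^{-iT\cH}$ tends strongly to zero as $T\to+\infty$.
\end{theorem}

\begin{proof}
By the assumption on $D'$, the trace of $v$ on $\Sigma$ determines $v$ in $D'$. The integral over $D'$ becomes a symmetric form, bounded on $H^{1/2}(\Sigma)$ and bounded below in $L^2(\Sigma)$. We obtain a closed sectorial form on a subspace of $H^1(D)$, and \eqref{diss} holds. An eigenfunction with a real eigenvalue vanishes on $\Sigma$ by \eqref{diss}, hence in $D'$. Its Cauchy data on the side of $D$ then vanish, so it is zero. Finally, a bounded semigroup whose generator has no spectrum on the imaginary axis is strongly stable \cite{AB}.
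\end{proof}

For $\Im\zeta>0$, problem \eqref{lim} is also uniquely solvable if $\Re\tau>0>\Im\tau$: it is Fredholm of index zero, and its imaginary part gives uniqueness. Its solution $v_\tau\in H_0^1(\Om)$ is holomorphic in $\tau$ near $I$.

\subsection{Case (B)}
The macroscopic form of the two-scale problem is, see \cite{Zh,KS},
\[
\ft^0[v,\phi]=\int_D\big(\Ah\nabla v\cdot\nabla\bar\phi-\beta(\lm_0)v\bar\phi\big)+\int_{D'}\big(\nabla v\cdot\nabla\bar\phi-\lm_0v\bar\phi\big).
\]
We assume that its kernel $\cE\subset H_0^1(\Om)$ is non-trivial, that is, $\lm_0$ is a two-scale eigenvalue. The elements of $\cE$ are smooth in $\overline D$ and in $\overline{D'}$. As in the last proof, only zero has zero trace on $\Sigma$. Fix a real $v\in\cE$ with $(|Q_1|+\cC)\int_Dv^2+\int_{D'}v^2=1$. The associated two-scale mode is
\begin{equation}\label{mode}
u^0_\e=v\ \text{ in }\Oo,\qquad u_\e^0=v(x)\eta(y)\ \text{ in }\Oi,\qquad u_\e^0=0\ \text{ in }\Ol .
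\end{equation}
It satisfies $\|u_\e^0\|_\Om\to1$.

\section{Justification of asymptotics}

\subsection{Operator formulation}
Put $\cH^\e=\e^{-1}(\Ae-\lm_0)$ and $z=\lm_0+\e\zeta$, with $\Im\zeta>0$ fixed. The equation $(\cH^\e-\zeta)u=F$ reads
\begin{equation}\label{weak}
\int_\Om a_\e\nabla u\cdot\nabla\bar\Phi=\int_\Om\rho_\e q\bar\Phi\quad\forall\Phi\in H_0^1(\Om),\qquad q:=zu+\e F .
\end{equation}
It is uniquely solvable also when $\Im\tau<0$, by the Fredholm alternative and the identity
\begin{equation}\label{energy}
\Im\zeta\,\|u\|_\Le^2+\e^{-1}|\Im\tau|\,\|\nabla u\|_\Oo^2=\Im(u,F)_\Le .
\end{equation}

The \emph{harmonic replacement} $U$ of $u$ equals $u$ in $\Oo$ and is harmonic in $\Oz$. If $\Phi$ is harmonic in $\Oz$, then $u$ may be replaced by $U$ on the left of \eqref{weak}. In each inclusion
\begin{equation}\label{q}
q=K_{P_m}(z)(zU+\e F).
\end{equation}
We write $\tilde u$ for the harmonic replacement of $u$ in the \emph{uncut} inclusions $x_m+\e Q_0$ of all inner and layer cells. Thus $\tilde u=U$ in the inner cells. For odd $L$, let $[W]_{m,L}$ be the mean of $W$ over the cube $x_m+L\e Q$, and let $u_m=[\tilde u]_{m,1}$.

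\begin{lemma}\label{poin}
For small $\e$, in every inner or layer cell,
\[
\|\nabla_y\tilde u\|+\|U-u_m\|\le C\|\nabla_yu\|_{Q\setminus P_m}.
\]
The same holds for the flat caps $P(p,t,0)$. In particular $\|\tilde u\|_{H^1(\Om)}\le C\|\nabla u\|_\Oo$.
\end{lemma}

\begin{proof}
The bound for $\tilde u$ is the standard extension estimate \cite[\S3.1]{JKO}. Let $u_m=0$ and $P=P(\alpha)\neq Q_0$. The set $O=Q\cap\{d_\alpha<0\}$ contains a ball of fixed radius on which $d_\alpha\le-c$. Since $d_\alpha$ is $C^2$-close to an affine function, $O$ is star-shaped with respect to this ball. Moving the ball in the direction $\nu$ shows that $|O\cap Q_1|\ge c$. Hence $u|_O$ has an extension $u'$ to $Q$ with
\[
\|\tilde u\|_{H^1(Q)}+\|u'\|_{H^1(Q)}\le C\|\nabla_yu\|_{Q\setminus P}.
\]
Let $w=|\tilde u|+|u'|$. The function $(|U|-w)_+$ is dominated by both $|U-\tilde u|$ and $|U-u'|$, so it lies in $H_0^1(P)$. By the maximum principle, $|U|$ does not exceed the harmonic replacement of $w$ in $P$, whose norm is at most $C\|w\|_{H^1(Q)}$.
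\end{proof}

\subsection{The interface layer}
We write $\|g\|_1$ for the $L^1$ norm of a function on $\R$, and $|g|_{BV}$ for its total variation.

\begin{lemma}\label{latt}
Let $\chi,h\in C^\infty(\Sigma)$, with non-zero Gauss curvature on $\operatorname{supp}\chi$. Let $g$ be supported in $[-n,n]$, and put $\cF_m=\chi(p_m)g(t_m-h(p_m))$. Let $X$ be the norm in $H^{-1}(\R^n)$ of the functional
\[
W\mapsto\e^{n-1}\sum_m\cF_m[W]_{m,L}-\int_\R g\int_\Sigma\chi W .
\]
Then, for small $\e$,
\[
\E X^2\le C\e\big(L^{2-n}\|g\|_1|g|_{BV}+L\|g\|_1^2\big).
\]
The variance of $\e^{n-1}\sum_m\cF_m$ is at most $C\e^{n-1}\|g\|_1|g|_{BV}$. The constants do not depend on $g,L,\e$, and are uniform for $h$ in bounded subsets of $C^\infty(\Sigma)$.
\end{lemma}

\begin{proof} See Appendix B. \end{proof}

The next lemma is the main step. It gives the force exerted by the layer, and a lower bound for the mass of the solution in it.

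\begin{lemma}\label{layer}
Consider either Case (B), or Case (A) with a fixed $\tau$ such that $\Re\tau>0>\Im\tau$. Let $u$ solve \eqref{weak}, where $|F|\le C$ and $F=0$ in $\Ol$. Then for every $\phi\in C_0^\infty(\Sigma\setminus Z)$
\begin{equation}\label{S1}
\E\,\Big|\e^{n-1}\sum_{\rm layer}\phi(p_m)\int_{P_m}q\,dy-\int_\Sigma\kappa\,\tilde u\,\phi\Big|\to0 .
\end{equation}
If $\tilde u$ converges in $L^2(\Sigma)$, in probability, to a function $v$ independent of $s$, then
\begin{equation}\label{S2}
(\Im\zeta+C_0\Im\tau^{-1})\,\liminf_{\e\to0}\E\|u\|_\Ol^2\ge\int_\Sigma\Im\kappa\,|v|^2,
\end{equation}
with $C_0$ independent of $\tau$ and $\zeta$.
\end{lemma}

\begin{proof}
By \eqref{energy}, and by \eqref{weak} with $\Phi=u$ in Case (B),
\begin{equation}\label{apr}
\|u\|_\Oz+\|\nabla u\|_\Oo+\|\tilde u\|_{H^1(\Om)}\le C\quad\text{for all }s .
\end{equation}
Fix a patch $\Sigma'$, a resonant depth $h$ on it, and a large $M$. Put $\xi_m=(t_m-h(p_m))/\e$. A \emph{core} cell is one with $p_m\in\Sigma'$ and $|\xi_m|\le M$. Let $\sums$ denote $\e^{n-2}$ times the sum over the core cells, and $\iint$ the integral over $\Sigma'\times[-M,M]$. For $k\ge0$, integration over $s$ gives
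\begin{equation}\label{first}
\E\sums k(p_m,\xi_m)=(1+O(\e))\iint k\,dp\,d\xi .
\end{equation}
In a core cell put $w_m=\e u\mathbf 1_{P_m}\in L^2(Q)$ and $c_m=[\tilde u]_{m,L}$. Let $\mathcal I_m$ be the $L^2$ norm of $\nabla_yu$ over the matrix part of the cube $LQ$. By \eqref{apr}, $\sums\|w_m\|^2\le C$. We write $Y\approx0$ if $\lim_{L\to\infty}\limsup_{\e\to0}\E|Y|=0$.

\emph{Step 1: the field incident on the core cells.}
For $g(\theta)=\e^{-1}g_1(\theta/\e)$ with a fixed $g_1$, Lemma \ref{latt} gives $\E X^2\le C(L^{2-n}+L\e)$, so $X\approx0$. Apply this with $W=(|\tilde u|-A)_+$, $A>0$, and $\chi g_1$ majorizing the indicator of $\Sigma'\times[-M,M]$. Since $\int_\Sigma W\le C/A$, for any numbers $0\le k_m\le1$ we get
\begin{equation}\label{ui}
\sums k_m|c_m|\le A\sums k_m+C/A+CX .
\end{equation}
Next, for every bounded measurable $k$,
\begin{equation}\label{equi}
\sums k(p_m,\xi_m)c_m-\iint k(p,\xi)\tilde u(p)\,dp\,d\xi\approx0 .
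\end{equation}
For $k=\chi(p)g_1(\xi)$ this is Lemma \ref{latt} with $W=\tilde u$. A general $k$ is an $L^1$ limit of uniformly bounded finite sums of such products, and the error is controlled by \eqref{first} and \eqref{ui}.

\emph{Step 2: the self-interaction of one resonator.}
Consider the half-crystal
\[
\Xi=(Q_0+\Z^n)\cap\{y\cdot\nu(p)<h(p)\}.
\]
Let $\cD$ be the completion of the compactly supported $H^1$ functions harmonic in $\Xi$, in the norm $\|\nabla\Psi\|_{\R^n\setminus\Xi}$. Lemma \ref{poin} and the Sobolev inequality ($n\ge3$) give $\|\Psi\|\le C\|\Psi\|_\cD$. Thus $\Pi:\cD\to E$ is bounded. With $\Pi^*:E\to\cD$ its adjoint, put $S=\lm_0^2\Pi\Pi^*$, so that $0\le S\le C_0$. Define
\[
R(p,\xi)=(G_1-\xi G-\zeta-\iota\tau^{-1}S)^{-1},\qquad \iota=\lim_{\e\to0}\mu\e\in\{0,1\}.
\]
This function is measurable in $p$, because the form of $S$ is a supremum over a countable family of test functions. For $\Im\xi\ge0$ the inverted matrix has imaginary part at most $-\Im\zeta$. So $R$ is bounded and holomorphic there, and $R=-(\xi G)^{-1}+O(|\xi|^{-2})$. Moving the contour to the upper semicircle gives
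\begin{equation}\label{res}
\int_{-M}^M(Re,e)\,d\xi=i\pi r_h+O(M^{-1}).
\end{equation}
Both the curvature correction $G_1$ and the self-interaction $S$ have dropped out. Moreover,
\begin{equation}\label{opt}
\Im(Re,e)\le(\Im\zeta+C_0\Im\tau^{-1})\|Re\|^2\qquad(\xi\in\R).
\end{equation}

\emph{Step 3: most core cells behave as isolated resonators.}
Fix $\delta>0$. Call a core cell \emph{good} if its cube $x_m+L\e Q$ meets the cube of no other core cell and
\begin{equation}\label{good}
\|w_m-c_mR(p_m,\xi_m)e\|\le\delta(1+|c_m|+\mathcal I_m).
\end{equation}
The triple $(p_m,\xi_m,\e)$ determines $x_m$, hence $s$ and $u$. We claim the following. If $p$ satisfies Lemma \ref{cut}(iii) and $|\xi|\le M$, then for each sufficiently large $L$ the cell with parameters $(p,\xi,\e)$ is good for all small $\e$.

For fixed $L$, the neighbour at displacement $k$ has depth $h(p)-k\cdot\nu+O(\e)$. Its inclusion is therefore non-resonant in the limit, and is empty, whole, or transversally cut. In particular the first condition holds. Suppose that for arbitrarily large $L$ inequality \eqref{good} fails along a sequence of $\e$, and divide $u$ by $1+|c_m|+\mathcal I_m$. For fixed $L$ the inclusions in $LQ$ converge through diffeomorphisms tending to the identity (Appendix A). So $U$ is bounded in $H^1(LQ)$, and along a subsequence $U\rightharpoonup U^L$ and $c_m\to c^L$. By \eqref{q} and \eqref{on},
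\[
w_m\to w^L=\lm_0(G_1-\xi G-\zeta)^{-1}\Pi U^L,\qquad\|w^L-c^LRe\|\ge\delta .
\]
In the variable $y$, for $\Psi$ harmonic in the inclusions, \eqref{weak} reads
\[
\tau\int_{\rm mat}\nabla U\cdot\nabla\bar\Psi+\mu\e^2\int_{\rm inc}\nabla U\cdot\nabla\bar\Psi=\e^2\int_{\rm mat}q\bar\Psi+\mu\e^2\int_{\rm inc}q\bar\Psi .
\]
Outside the central inclusion $q$ is bounded in $L^2(LQ)$, and inside it $\e q=zw_m$. Take $\Psi\in\cD$ supported in $LQ$, and test with its harmonic replacements. In the limit,
\[
\tau\int_{LQ\setminus\Xi}\nabla U^L\cdot\nabla\bar\Psi=\iota\lm_0(w^L,\Pi\Psi).
\]
Let $\chi_0\in C_0^\infty(Q)$ equal $1$ near the origin. By Lemma \ref{poin} and Poincar\'e's inequality, $\|U^L-c^L\|_{LQ}\le CL$. Hence the harmonic replacements of $\chi_0(y/L)(U^L-c^L)$ are bounded in $\cD$. Along a sequence $L\to\infty$ they converge weakly to some $V$, while $c^L\to c$ and $w^L\to w$. We obtain
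\[
V=\iota\tau^{-1}\lm_0\Pi^*w,\qquad (G_1-\xi G-\zeta)w=ce+\lm_0\Pi V .
\]
Thus $w=cRe$, a contradiction. The claim is proved.

By the claim, \eqref{first} and dominated convergence, $\sums\mathbf 1_{\rm bad}\approx0$. Then $\sums\mathbf 1_{\rm bad}(\|w_m\|+|c_m|)\approx0$, by the Cauchy--Schwarz inequality and \eqref{ui}. The good cubes are disjoint, so $\sums\mathbf 1_{\rm good}\mathcal I_m^2\le\|\nabla u\|_\Oo^2$. Summing \eqref{good} and letting $\delta\to0$ gives $\sums\|w_m-c_mRe\|\approx0$. Together with \eqref{equi} this yields, for any bounded measurable $\psi(p,\xi)$ with values in $L^2(Q)$,
\begin{equation}\label{core}
\E\,\Big|\sums(w_m,\psi(p_m,\xi_m))-\iint(Re,\psi)\,\tilde u\,dp\,d\xi\Big|\to0 .
\end{equation}
The parameter $L$ no longer appears here.

\emph{Step 4: proof of \eqref{S1}.}
By a partition of unity we may assume that $\phi$ is supported in $\Sigma'$. Take $\psi=\lm_0\bar\phi(p)$ in \eqref{core} and use \eqref{res}. The core cells of all the depths $h$ contribute $i\int_\Sigma\Im\kappa\,\tilde u\phi$, with mean error $O(M^{-1})+o(1)$.

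In the other layer cells over $\operatorname{supp}\phi$ we have $\vartheta_m\ge M\e$. By \eqref{q}, \eqref{off} and Lemma \ref{poin},
\[
\Big|\int_{P_m}q\,dy-B(p_m,t_m)u_m\Big|\le C\vartheta_m^{-1}\|\nabla_yu\|_{Q\setminus P_m}+\big(C\e\vartheta_m^{-2}+o(1)\big)|u_m| .
\]
Multiply by $\e^{n-1}$ and sum. Since $\E\sum\vartheta_m^{-2}\le C\e^{-n}M^{-1}$ and $\sum\|\nabla_yu\|^2_{Q\setminus P_m}\le C\e^{2-n}$, the first term has mean $O(M^{-1/2})$. The second has mean $O(M^{-1})+o(1)$, by Lemma \ref{latt} with $L=1$, $W=|\tilde u|$ and $g=\e\theta^{-2}\mathbf 1_{M\e<|\theta|<1}$.

It remains to sum $\phi(p_m)B(p_m,t_m)u_m$. Let $\omega$ be an even cut-off function with small support, equal to $1$ near zero, and write
\[
B(p,t)=B^{\rm reg}(p,t)-\sum_hr_h(p)\frac{\omega(t-h)}{t-h}.
\]
Then $B^{\rm reg}$ is continuous and $\int_{-n}^nB^{\rm reg}dt=\Re\kappa$. Approximate it uniformly by sums of products and use Lemma \ref{latt}. Its contribution is $\int_\Sigma\Re\kappa\,\tilde u\phi+o(1)$ in the mean; the omitted core cells are negligible by \eqref{ui}. For the singular part, split $\omega(\theta)/\theta$ into odd pieces $g_l$ supported in $2^lM\e<|\theta|\le2^{l+1}M\e$, $l\ge0$. They satisfy
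\[
\int g_l=0,\qquad\|g_l\|_1\le C,\qquad|g_l|_{BV}\le C(2^lM\e)^{-1}.
\]
By Lemma \ref{latt} with $L=1$, their total contribution has mean absolute value at most $C\sum_l(2^lM)^{-1/2}+C\e^{1/2}|\log\e|$. Letting $\e\to0$ and then $M\to\infty$ proves \eqref{S1}.

\emph{Step 5: proof of \eqref{S2}.}
The core cells contribute $\sums\|w_m\|^2$ to $\|u\|^2_\Ol$. Use the inequality $\|w\|^2\ge2\Re(w,\psi)-\|\psi\|^2$ with $\psi=v_0Re$, where $v_0$ is bounded on $\Sigma$. Apply \eqref{core} and \eqref{first}, and let $v_0\to v$ in $L^2(\Sigma)$. This gives
\[
\liminf\E\sums\|w_m\|^2\ge\iint\|Re\|^2|v|^2\,dp\,d\xi .
\]
Now apply \eqref{opt} and \eqref{res}, sum over $h$, and let $M\to\infty$. Finally sum over disjoint patches exhausting $\Sigma$ in measure.
\end{proof}

\subsection{Case (A)}
For $f\in L^2(D)$ define the two-scale function with amplitude $f$ by
\[
J_\e f=(\e/\cC)^{1/2}[f]_{m,1}\,\eta(y)\ \text{ in the inner inclusions},\qquad J_\e f=0\ \text{ elsewhere}.
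\]
Then $\|J_\e f\|_\Le\le\|f\|_D$ and $(J_\e f,J_\e f')_\Le\to(f,f')_D$. Let $\Theta_\e$ be the indicator of $\Om\setminus\Ol$.

\begin{lemma}\label{cplx}
Let $\Re\tau>0>\Im\tau$, $f\in C_0^\infty(D)$ and $F=(\cC/\e)^{1/2}J_\e f$. Then the solutions of \eqref{weak} and \eqref{lim} satisfy
\[
\|\tilde u-v_\tau\|_\Om+\|\tilde u-v_\tau\|_\Sigma+\|u-v_\tau\eta\|_\Oi\to0\quad\text{in probability}.
\]
\end{lemma}

\begin{proof}
Choose a countable set of real $\phi\in C_0^\infty(\Om\setminus Z)$ with dense span in $H_0^1(\Om)$. Any sequence of $\e$ has a subsequence along which, for almost every $s$, the difference in \eqref{S1} tends to zero for all these $\phi$. Fix such an $s$. By \eqref{apr} and two-scale compactness in its unfolded form \cite{CDG}, along a further subsequence $\tilde u\rightharpoonup v$ in $H_0^1(\Om)$ and
\[
U_1:=\e^{-1}(U-u_m)\rightharpoonup y\cdot\nabla v(x)+v_1(x,y)\quad\text{in }L^2(D;H^1(Q)).
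\]
Here $U_1$ is taken on the inner cells only, and $v_1$ is periodic in $y$ and harmonic in $Q_0$. Since $B(z)=\e\cC\zeta+O(\e^2)$, formula \eqref{q} gives, on the inner cells and with errors in $L^2$,
\[
q=\lm_0u_m\eta+o(1),\qquad \e^{-1}\int_{Q_0}q\,dy=\cC(\zeta u_m+f)+\lm_0\int_{Q_0}\eta U_1\,dy+o(1).
\]

First test \eqref{weak} with the harmonic replacement of $\e\psi(x)w(y)$, where $\psi\in C_0^\infty(D)$ and $w$ is as in \eqref{N}. The limit is
\[
\tau\int_{Q_1}(\nabla v+\nabla_yv_1)\cdot\nabla w\,dy=\lm_0v\int_{Q_0}\eta w\,dy .
\]
So $v_1=N_j\p_jv+\tau^{-1}\cN v$, up to a function of $x$. With $\mathbf b_1=\int_{Q_1}\nabla\cN\,dy$, this and \eqref{N} imply
\begin{equation}\label{flux}
\begin{gathered}
\tau\int_{Q_1}(\nabla v+\nabla_yv_1)\,dy=\tau\Ah\nabla v+\mathbf b_1v,\\
\lm_0\int_{Q_0}\eta v_1\,dy=-\mathbf b_1\cdot\nabla v+e_0\tau^{-1}v .
\end{gathered}
\end{equation}

Next test \eqref{weak} with the harmonic replacement $\Phi$ of $\phi$. In each inclusion $\Phi=\phi(x_m)+\e y\cdot\nabla\phi(x_m)+O(\e^2)$. The term $\e\int_\Oz\nabla U\cdot\nabla\Phi$ tends to zero. On $\Oi$ this follows from \eqref{apr}. On $\Ol$ we have $\|\nabla\Phi\|_\Ol\le C\e^{1/2}$, while $\e\|\nabla U\|_\Oz\le C$ by the real part of \eqref{weak} with $\Phi=u$. On the right of \eqref{weak}, the inner inclusions give in the limit
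\[
\int_D\Big(\cC(\zeta v+f)+\lm_0\int_{Q_0}\eta\,(y\cdot\nabla v+v_1)\,dy\Big)\phi+\lm_0\int_Dv\,\nabla\phi\cdot\int_{Q_0}\eta y\,dy .
\]
In the layer we may replace $\Phi$ by $\phi(p_m)$, with an error $C\int_\Ol|q|\le C\e^{1/2}$. Its contribution therefore tends to $\int_\Sigma\kappa v\phi$. Using \eqref{flux} for the matrix terms and moving everything to the left, the first order terms combine into
\[
-\int_D\mathbf b\cdot\nabla(v\phi)=-\int_\Sigma(\mathbf b\cdot\nu)v\phi ,
\]
and we arrive at \eqref{lim}. Thus $v=v_\tau$. Compactness of the embedding and of the trace, and the formula for $q$, complete the proof.
\end{proof}

\begin{theorem}\label{tA}
In Case (A), for every $f\in L^2(D)$ and $\Im\zeta>0$,
\[
\int_I\E\,\big\|\Theta_\e(\cH^\e-\zeta)^{-1}J_\e f-J_\e(\cH-\zeta)^{-1}f\big\|_\Le^2\,d\tau\to0\qquad(\e\to0).
\]
\end{theorem}

\begin{proof}
Both resolvents are bounded by $1/\Im\zeta$, so we may take $f\in C_0^\infty(D)$. Let $Y(\tau)=(\cH^\e-\zeta)^{-1}J_\e f$, and put
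\[
\mathcal R_\e(\tau)=\|\Theta_\e Y(\tau)-J_\e v_\tau\|_\Le^2,\qquad
\Delta_\e(\tau)=\Im(Y(\tau),J_\e f)_\Le-\Im\zeta\,\|Y(\tau)\|_\Le^2 .
\]
By \eqref{energy}, $Y$ is a bounded holomorphic function in the lower half-plane, uniformly in $\e$ and $s$, and $\Delta_\e\ge0$. Also $Y$ is continuous up to the positive axis. Let $\mathsf P_\tau$ be the Poisson measure on $\R$. Both $Y$ and $\Im(Y,J_\e f)_\Le$ are Poisson integrals of their boundary values. Therefore
\begin{equation}\label{pois}
\begin{split}
\Im\zeta\int\|Y(\tau')-Y(\tau)\|_\Le^2\,d\mathsf P_\tau(\tau')
&=\Im\zeta\Big(\int\|Y\|_\Le^2\,d\mathsf P_\tau-\|Y(\tau)\|_\Le^2\Big)\\
&\le\Delta_\e(\tau).
\end{split}
\end{equation}

Let $\tau=\tau_0-i\delta$, with $\tau_0\in I$ and $\delta>0$ small. Then $Y=(\e/\cC)^{1/2}u$, with $u$ as in Lemma \ref{cplx}. So $\E\mathcal R_\e(\tau)\to0$, and \eqref{S2} gives
\[
\limsup_{\e\to0}\E\Delta_\e(\tau)\le\Im(v_\tau,f)_D-\Im\zeta\,\|v_\tau\|_D^2-\frac{1-C\delta}{\cC}\int_\Sigma\Im\kappa\,|v_\tau|^2 .
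\]
By the imaginary part of \eqref{lim} with $\phi=v_\tau$, the right-hand side is at most $C\delta$, uniformly in $\tau_0$. On the interval $|\tau'-\tau_0|\le\delta$ the density of $\mathsf P_\tau$ is at least $(2\pi\delta)^{-1}$, and $\|v_{\tau'}-v_\tau\|_D\le C\delta$. Hence \eqref{pois} yields
\[
\limsup_{\e\to0}\int_{I\cap\{|\tau'-\tau_0|\le\delta\}}\E\mathcal R_\e(\tau')\,d\tau'\le C\delta^2 .
\]
Cover $I$ by $O(\delta^{-1})$ such intervals and let $\delta\to0$.
\end{proof}

\begin{corollary}\label{cA}
In Case (A) the following limits hold in probability for every $f\in L^2(D)$.

1. The spectral measure of $J_\e f$ has an absolutely continuous limit:
\[
\sup_{x\in\R}\Big|\sum_{\lm_k^\e\le\lm_0+\e x}|(J_\e f,u_k^\e)_\Le|^2-\frac1{\pi\cC}\int_{-\infty}^x\int_\Sigma\Im\kappa\,|(\cH-x')^{-1}f|^2\,dp\,dx'\Big|\to0 .
\]

2. For every $T\ge0$, with $\omega_0=\sqrt{\lm_0}$,
\[
\big\|\Theta_\e e^{-i(T/\e)\sqrt{\Ae}}J_\e f-e^{-i\omega_0T/\e}J_\e e^{-iT\cH/(2\omega_0)}f\big\|_\Le\to0 .
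\]
\end{corollary}

\begin{proof}
1. By Theorem \ref{tA}, the Stieltjes transforms of the spectral measures converge to $((\cH-\zeta)^{-1}f,f)_D$. This is the Stieltjes transform of a positive measure of mass $\|f\|_D^2=\lim\|J_\e f\|^2_\Le$. It is analytic across $\R$ by Theorem \ref{limop}, and \eqref{diss} gives the stated density. Along subsequences the measures therefore converge weakly for almost every $(s,\tau)$. The limit has no atoms, so the distribution functions converge uniformly.

2. By Cauchy's formula, Theorem \ref{tA} holds for powers of the resolvent, hence for the functions $\varphi_N(x)=(1+iT'x/N)^{-N}$, where $T'=T/(2\omega_0)$. As $N\to\infty$ we have $\varphi_N(\cH)f\to e^{-iT'\cH}f$. On the real line, $\varphi_N(x)$ and $\exp(-iT(\sqrt{\lm_0+\e x}-\omega_0)/\e)$ tend to $e^{-iT'x}$ locally uniformly, and both are bounded by $1$ on the spectrum of $\cH^\e$. The tightness of the spectral measures, given by part 1, finishes the proof.
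\end{proof}

The wave group is unitary, while $e^{-iT\cH}f\to0$. So for large $T$ almost all of the wave is found in the layer inclusions at time $T/\e$.

\subsection{Case (B)}
Let $\cV$ be the space of functions in $H_0^1(\Om)$ that are harmonic in $\Oz$, with $\|\Phi\|_\cV^2=\int a_\e|\nabla\Phi|^2$. By Lemma \ref{poin}, sequences bounded in this norm are precompact in $L^2(\Om)$ as $\e\to0$. Let $\Os$ be the part of $\Om$ covered by the cells within distance $4n\e$ of $\Sigma\cup\p\Om$. Lemma \ref{poin} and the trace inequality give
\begin{equation}\label{strip}
\|\Phi\|_\Os^2+\|\tilde\Phi\|_\Os^2\le C\e\|\Phi\|_\Om\|\Phi\|_\cV+C\e^2\|\Phi\|_\cV^2 .
\end{equation}
Removing the mass of the layer inclusions leads to the symmetric form
\[
\fb[W,\Phi]=\int_\Om a_\e\nabla W\cdot\nabla\bar\Phi-\lm_0\int_\Oo W\bar\Phi-\lm_0\int_\Oi(K(\lm_0)W)\bar\Phi
\]
on $\cV$. For a solution of \eqref{weak},
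\begin{equation}\label{red}
\fb[U,\Phi]=\int_\Oo(q-\lm_0U)\bar\Phi+\int_\Oi(q-\lm_0K(\lm_0)U)\bar\Phi+\int_\Ol q\bar\Phi .
\end{equation}
Let $\pi_\cE$ be the orthogonal projection of $L^2(\Om)$ onto $\cE$.

\begin{lemma}\label{gru}
The following holds for small $\e$, uniformly in $s$.

(i) For each $v'$ in a bounded subset of $\cE$ there is $V'\in\cV$ with $|V'-v'|\le C\e$, $|\nabla V'|\le C$ in $\Oo$, $\|V'\|_\cV\le C$, and
\begin{equation}\label{resid}
|\fb[V',\Phi]|\le C\e\|\Phi\|_\cV+C\e^{1/2}\|\nabla\Phi\|_{\Os\cap\Oo}\qquad\forall\Phi\in\cV .
\end{equation}

(ii) If $\|U\|_\cV\le C$ and $|\fb[U,\Phi]|\le C\e^{1/2}\|\Phi\|_\cV$ for all $\Phi$, then $\|U-V'\|_\cV\le C\e^{1/2}$, where $v'=\pi_\cE U$.

(iii) If $\cE$ is spanned by $v$, there are a real $\Psi\in\cV$ and a bounded real number $\ell'_\e$ with
\[
\fb[\Phi,\Psi]=\e\ell_\e'(\Phi,v)_\Om\quad\forall\Phi\in\cV,\qquad\|\Psi-v\|_\Om\to0,\qquad\|\Psi-v\|_\Ol=o(\e).
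\]
\end{lemma}

\begin{proof}
(i) Let $V'$ be the harmonic replacement of $v'+\e\chi_\e N_j(y)\p_jv'$. Here $\chi_\e$ is a cut-off function supported in the inner cells, equal to $1$ in $D\setminus\Os$, with $|\nabla\chi_\e|\le C/\e$. Subtract $\ft^0[v',\tilde\Phi]=0$ from $\fb[V',\Phi]$. The gradient term over $\Oz$ is $O(\e)\|\Phi\|_\cV$. So is the difference of the zero order terms: replace the functions by their means in the inner cells, and use \eqref{strip} in $\Os$. Up to the right-hand side of \eqref{resid}, what remains is
\[
\int\chi_\e\,g_{ij}(y)\,\p_jv'\,\p_i\overline{\tilde\Phi},\qquad g_{ij}=\mathbf 1_{Q_1}(\delta_{ij}+\p_iN_j)-\Ah_{ij}.
\]
For each $j$ this field has zero mean and zero divergence. Hence $g_{ij}=\p_k\varsigma_{ikj}$, with $\varsigma\in H^1_{\rm per}(Q)$ skew-symmetric in $i,k$ \cite[\S1.1]{JKO}. The integral equals $-\e\int\varsigma_{ikj}\p_k(\chi_\e\p_jv')\p_i\overline{\tilde\Phi}$, which proves \eqref{resid}.

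(ii) We use the following consequence of two-scale compactness, valid also for shifts depending on $\e$. Let $(W,g)$ be bounded in $\cV\times\cE$. Suppose that $\fb[W,\Phi]-(g,\Phi)_\Om\to0$ whenever $\Phi$ is the harmonic replacement of a smooth two-scale test function $\phi(x)+\e\psi(x)w(y)$. Then any $L^2$ limit satisfies $\ft^0[W_0,\phi]=(g_0,\phi)_\Om$ for all $\phi$. Taking $\phi=g_0$ gives $g_0=0$, so $W_0\in\cE$. If also $\pi_\cE W\to0$, we conclude that
\begin{equation}\label{comp}
g\to0,\qquad\|W\|_\Om\to0 .
\end{equation}

Consider the map $(W,g)\mapsto(\fb[W,\cdot]-(g,\cdot)_\Om,\ \pi_\cE W)$ from $\cV\times\cE$ to $\cV^*\times\cE$. It is Fredholm of index zero. If the images of a bounded sequence tend to zero, then \eqref{comp} holds, and the choice $\Phi=W$ gives $\|W\|_\cV\to0$. So the map has a uniformly bounded inverse. Apply this bound to $(U-V',0)$.

(iii) Let $V$ correspond to $v$ as in (i). Solve
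\[
\fb[W,\cdot]-(g,\cdot)_\Om=-\e^{-1/2}\fb[V,\cdot],\qquad\pi_\cE W=0 .
\]
By \eqref{resid} the right-hand side is bounded, and it tends to zero on the two-scale test functions. So $W$ is bounded in $\cV$ and satisfies \eqref{comp}. By \eqref{strip}, $\|W\|_\Os=o(\e^{1/2})$. Put $\Psi=V+\e^{1/2}W$, and define $\ell'_\e$ by $\e^{1/2}g=\e\ell'_\e v$. By \eqref{resid}, $\fb[V,\Psi]=\fb[V,V]+\e^{1/2}\fb[V,W]=O(\e)$. Hence $\ell_\e'$ is bounded.
\end{proof}

\begin{theorem}\label{tB}
In Case (B) let $\dim\cE=1$ and $Z=\emptyset$, and put $\gamma=\int_\Sigma\Im\kappa\,v^2>0$. There are uniformly bounded real numbers $\ell_\e(s)$ such that, in probability,
\[
\sup_{x\in\R}\Big|\sum_{\lm_k^\e\le\lm_0+\e x}|(u_\e^0,u_k^\e)_\Om|^2-\frac1\pi\int_{-\infty}^x\frac{\gamma\,dx'}{(x'-\ell_\e)^2+\gamma^2}\Big|\to0 .
\]
\end{theorem}

\begin{proof}
Let $u$ solve \eqref{weak} with $F=u_\e^0$, and write $\pi_\cE U=cv$. The function $U$ is bounded in $\cV$. By \eqref{red} and \eqref{strip}, Lemma \ref{gru}(ii) applies. Hence $U-cv\to0$ in $L^2(\Om)$, $\tilde u-cv\to0$ in $L^2(\Sigma)$, and $(u,F)_\Om=c+o(1)$.

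Put $\Phi=\Psi$ in \eqref{red} and divide by $\e$. The left-hand side is $c\ell_\e'\|v\|^2_\Om$. By \eqref{q}, the identity $(zK)'=K^2$ and the normalization of $v$, the first two terms on the right add up to $\zeta c+1+o(1)$. In the last term we may replace $\Psi$ by $v(p_m)$, by Lemma \ref{gru}(iii) and \eqref{apr}. By \eqref{S1} this term equals $c\int_\Sigma\kappa v^2+o(1)$ in probability. With $\ell_\e=\ell_\e'\|v\|^2_\Om-\int_\Sigma\Re\kappa\,v^2$ we obtain
\[
\big((\cH^\e-\zeta)^{-1}u_\e^0,u_\e^0\big)_\Om=(\ell_\e-i\gamma-\zeta)^{-1}+o(1).
\]
The main term is the Stieltjes transform of the stated Cauchy law. Since $\ell_\e$ is bounded, we conclude along subsequences as in Corollary \ref{cA}.
\end{proof}

\section{On the eigenfunction convergence}

By Corollary \ref{cA}, the eigenfunctions in any spectral interval of length $o(\e)$ together carry a vanishing part of $J_\e f$. In particular, the approximation of a two-scale mode by the eigenfunctions in an interval of length $O(\e^{5/4})$, proved in \cite{BKS} for a clamped boundary, has no analogue in the presence of an interface. The next theorem locates the true eigenfunctions.

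\begin{theorem}\label{eA}
In Case (A), for all $r,\Lambda>0$,
\[
\max_{k:\,|\lm_k^\e-\lm_0|\le\Lambda\e}\ \int_{\Om\cap\{|d|>r\}}\rho_\e|u_k^\e|^2\,dx\to0\quad\text{in probability}.
\]
\end{theorem}

\begin{proof}
By Corollary \ref{cA}, after passing to a subsequence, almost every $(s,\tau)$ satisfies $\max_k|(u_k^\e,J_\e f)_\Le|\to0$ for a countable dense set of $f\in C_0^\infty(D)$. Fix such a pair. Take any eigenfunctions with $\lm=\lm_k^\e=\lm_0+O(\e)$, and put $u=\e^{-1/2}u_k^\e$. Then
\[
\|u\|_\Oz\le1,\qquad\|\nabla u\|_\Oo+\|\tilde u\|_{H^1(\Om)}\le C\e^{-1/2}.
\]
In the inner inclusions $U=(1-\lm\cG)u$. Poincar\'e's inequality, and the trace inequality near $\p D$, give $\|\tilde u\|_D\le C$. A weak $H^1$ limit of $\e^{1/2}\tilde u$ therefore vanishes in $D$. It solves $-\tau\Delta w=\lm_0w$ in $D'$, so it is zero. Thus $\|u_k^\e\|_\Oo\to0$.

Let $\chi\in C^\infty(\overline\Om)$ equal $1$ for $d\ge r/2$ and $0$ for $d\le r/4$. Test the equation with the harmonic replacement $\Phi$ of $\chi^2U$. In an inner cell, $\|\Phi-\chi(x_m)^2U\|\le C\e\|U\|_{H^1(Q)}$. Since $B(\lm)=O(\e)$, we also have
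\[
|(K(\lm)U,U)|\le C\big(\e u_m^2+|u_m|\,\|\nabla_yu\|_{Q_1}+\|\nabla_yu\|_{Q_1}^2\big).
\]
Summing over the cells with the weight $\e^{n-1}$ gives $\|\chi\nabla u\|_\Oo^2\le C+C\|\chi\nabla u\|_\Oo$. So $\tilde u$ is precompact in $L^2(\Om\cap\{d>r\})$. Further, $\|u-\tilde u\eta\|_\Oi\to0$, and hence $(u_k^\e,J_\e f)_\Le=\cC^{1/2}(\tilde u,f)_D+o(1)$. Therefore $\tilde u\rightharpoonup0$ in $L^2(D)$. It follows that $u\to0$ in $L^2(\Oz\cap\{d>r\})$, which is the remaining part of the assertion.
\end{proof}

For double porosity, the failure of convergence needs neither of the two extra hypotheses of Theorem \ref{tB}.

\begin{theorem}\label{eB}
In Case (B), every two-scale mode \eqref{mode} satisfies
\[
\max_k|(u_\e^0,u_k^\e)_\Om|\to0\quad\text{in probability}.
\]
\end{theorem}

\begin{proof}
Suppose that an eigenfunction $u=u_k^\e$, with eigenvalue $\lm$, satisfies $|(u,u_\e^0)_\Om|\ge c_0>0$. We show that for small $\e$ this confines $s$ to a set of measure $o(1)$.

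Let $V$ correspond to $v$ as in Lemma \ref{gru}(i). Let $\check V$ equal $K(\lm_0)V$ in $\Oi$ and $V$ elsewhere. Then $\|\check V-u_\e^0\|_\Om\to0$, and
\[
(\lm-\lm_0)(\check V,u)_\Om=\fb[V,U]-\lm_0\int_\Ol Vu=O\big(\e^{1/2}(1+\lm)^{1/2}\big).
\]
So $|\lm-\lm_0|\le C\e^{1/2}$. By \eqref{red} with $q=\lm u$ and Lemma \ref{gru}(ii), the function $W=U-V'$ satisfies $\|W\|_\cV\le C\e^{1/2}$, where $v'=\pi_\cE U$. The lower bound on $(u,u_\e^0)_\Om$ forces $\|v'\|_\Om\ge c$. The space $\cE$ is finite-dimensional and the trace is injective on it. Hence $|v'|\ge c_1$ on one of finitely many fixed patches.

For $l=2(n-1)/(n-2)>2$, the trace theorem and the bound on $W$ give
\[
\sum_{\rm layer}|[\tilde W]_{m,1}|^l\le C\e^{1-n+l/2},\qquad\sum_{\rm layer}\|\nabla_yW\|_{Q\setminus P_m}^2\le C\e^{3-n}.
\]
By Lemma \ref{poin}, for any fixed $\delta>0$, all but $o(\e^{2-n})$ layer cells satisfy $\|U-v'(p_m)\|\le\delta$.

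Now fix a small $\omega>0$. Let $\lm_1(P_m)$ and $\phi_m>0$ be the first eigenvalue and normalized eigenfunction of $P_m$. Choose a grid of $O(\omega^{-1}\e^{-1/2})$ values $\lm'$, with spacing $\omega\e/2$, in the interval $|\lm'-\lm_0|\le C\e^{1/2}$. Apply the variance bound of Lemma \ref{latt} with $h=t_1(\cdot,\lm',\e)$ and $g=\mathbf 1_{|\theta|\le c\omega\e}$. For each grid value and each of our patches, Chebyshev's inequality shows that at least $c\omega\e^{2-n}$ cells over the patch have $|\lm_1(P_m)-\lm'|\le\omega\e/2$, except with probability $C\e^{n-2}/\omega$. The total exceptional probability is $O(\omega^{-2}\e^{n-5/2})$, which tends to zero.

For every other $s$, and a suitable $\delta$, at least $c\omega\e^{2-n}/2$ cells satisfy both $|\lm_1(P_m)-\lm|\le\omega\e$ and $|(U,\phi_m)|\ge c_2$. The constants $c$ and $c_2$ do not depend on $\omega$. The equation in such an inclusion gives
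\[
(\lm_1(P_m)-\lm)(u,\phi_m)=\lm_1(P_m)(U,\phi_m).
\]
Consequently $1\ge\e^n\sum_m|(u,\phi_m)|^2\ge c_3/\omega$. This is impossible if $\omega$ was chosen small enough.
\end{proof}

\begin{remark}
We do not claim these results for every shift. If $\Sigma$ and $\Gamma$ are spheres centred at the origin and $s=0$, then $|m|^2\in\Z$ forces distinct depths to differ by at least $c\e$, and the equidistribution used above fails. In Case (A) we have not proved Theorem \ref{tA} for each individual real $\tau$. The assumption $\lm_0\notin\sigma_D$ excludes balls from Case (A), though not from Case (B): for a ball, $B(\lm_0)=0$ makes $\p_j\eta$ a Dirichlet eigenfunction. Finally, for $n=2$ the expected number of core cells stays bounded, and that case is not covered here.
\end{remark}

\appendix

\section{Proof of Lemma \ref{cut}}

The set $P(p,t,\e)$ lies between the caps $P(p,t\pm C\e,0)$. The operator $\cG_P$ is monotone in $P$, and it depends continuously in norm on a convex $P$. So $\cG_{P(p,t,\e)}\to\cG_{P(p,t,0)}$ uniformly in $(p,t)$. This gives the continuity of $B$, and \eqref{off}, at any fixed distance from the resonant depths.

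\emph{An analytic change of variables.}
Let $\alpha_0=(p_0,t_0,0)$, with $t_-(p_0)<t_0<t_+(p_0)$, and $\nu_0=\nu(p_0)$. By convexity the flat face of $P(\alpha_0)$ meets $\Gamma$ transversally. Let $d_\Gamma$ be the signed distance to $\Gamma$, and let $\varphi_\sigma$ be the flow of the analytic field $\nu_0-(\nu_0\cdot\nabla d_\Gamma)\nabla d_\Gamma$. Near the face put
\[
\mathbf y(y,\sigma)=\chi_1(y)\varphi_\sigma(y)+(1-\chi_1(y))(y+\sigma\nu_0),
\]
where $0\le\chi_1\le1$ is supported near the rim of the face and equals $1$ in a smaller neighbourhood of it. Then $\nu_0\cdot\p_\sigma\mathbf y>0$. So the equation $d_\alpha(\mathbf y(y,\sigma))=d_{\alpha_0}(y)$ has a solution $\sigma_\alpha(y)$, smooth in $y$ and holomorphic in $\alpha$. Let $\chi_2$ be a cut-off function equal to $1$ near the face, with sufficiently thin support. For real $\alpha$ near $\alpha_0$, the map $y\mapsto\mathbf y(y,\chi_2(y)\sigma_\alpha(y))$ is a diffeomorphism close to the identity. It preserves $Q_0$ and takes $P(\alpha_0)$ onto $P(\alpha)$.

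After the associated unitary transformation, the Dirichlet Laplacians form an analytic family of type (B) \cite[Ch.~VII]{Ka}. Let $t_0$ be resonant. The part of the operator with spectrum near $\lm_0$ is then represented by an analytic matrix $\Lambda(\alpha)$ in $E$, Hermitian for real $\alpha$, with $\Lambda(\alpha_0)=\lm_0$. In this representation
\begin{equation}\label{kato}
K_{P(\alpha)}(z)=z\,\mathcal U(\alpha)(\Lambda(\alpha)-z)^{-1}\mathcal U(\alpha)^*+\text{(a term analytic in $\alpha,z$)},
\end{equation}
where $\mathcal U$ is analytic, and isometric for real $\alpha$. Hadamard's formula gives $\p_t\Lambda(\alpha_0)=-G$. It applies because the eigenfunctions of a convex domain lie in $H^2$. The normal velocity is $1$ on the face and $0$ on $\Gamma$. For the first eigenvalue, which is simple, the implicit function theorem now gives (iv).

\emph{Proof of (i).}
By \eqref{kato}, $B(p_0,t)-r_{t_0}/(t_0-t)$ is analytic near $t_0$, so \eqref{kappa} is well defined. For $p$ near $p_0$, the function $B(p,\cdot)$ is meromorphic in a fixed small disc about $t_0$. Its poles are real, because $\Im\Lambda(p,t,0)=-\Im t\,(G+o(1))$. The contribution of the diameter of this disc to \eqref{kappa} is therefore the integral of $B(p,\cdot)$ over the upper semicircle. That integral is continuous in $p$.

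By the Weierstrass preparation theorem, the resonant depths near $t_0$, which are the zeros of $\det(\Lambda(p,t,0)-\lm_0)$, are the roots of a polynomial in $t$ with coefficients analytic in $p$. Outside the zero set of its first subdiscriminant that does not vanish identically, the roots are analytic and have locally constant multiplicities. The Gauss curvature is analytic and does not vanish identically, as $\Sigma$ is compact. So $Z$ lies locally in the zero set of a non-zero analytic function on $\Sigma$, and hence in a countable union of submanifolds of dimension at most $n-2$. Such a set has zero $H^1(\R^n)$ capacity \cite[\S4.7]{EG}. This proves the density assertion.

\emph{Proof of (ii).}
If $p_0$ is regular, then $\Lambda(p,h(p),0)=\lm_0$ for all nearby $p$. With $\theta=t-h(p)$ this gives
\[
\Lambda(p,t,\e)=\lm_0-\theta G(p)+\e G_1(p)+O(\theta^2+\e^2),\qquad G_1=\p_\e\Lambda .
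\]
For $M\e\le|\theta|\le c$, the inverses of $\Lambda(p,t,\e)-z$ and $\Lambda(p,t,0)-\lm_0$ are $O(|\theta|^{-1})$, and they differ by $O(\e\theta^{-2})$. All the assertions follow by substitution in \eqref{kato}.

\emph{Proof of (iii).}
Regard $t_j$ and $t_\pm$ as functions of $\nu\in\R^n\setminus\{0\}$, homogeneous of degree one. The cap $Q_0\cap\{y\cdot\nu<t\}$ is contained in $Q_0\cap\{y\cdot\nu'<t+t_+(\nu'-\nu)\}$. Hence each of these functions, say $h$, satisfies $h(\nu')-h(\nu)\le t_+(\nu'-\nu)$. For two of them, $h-h'$ therefore grows in the direction $k$ at a rate not exceeding
\[
t_+(k)+t_+(-k)<\sum_i|k_i|\le|k|^2 .
\]
So $h(\nu)-h'(\nu)-k\cdot\nu$ is strictly decreasing on lines parallel to $k$, and its zero set is a cone of measure zero. Since the Gauss map is a local diffeomorphism outside $Z$, assertion (iii) follows. \qed

\section{Proof of Lemma \ref{latt}}

Use the coordinates $x=p-\e(h(p)+\theta)\nu(p)$, in which $dx=\e(1+O(\e))\,dp\,d\theta$. Put $\cF(x)=\chi(p)g(\theta)$, so that $\cF_m=\cF(x_m)$. A smooth compactly supported density on a hypersurface with non-vanishing Gauss curvature has Fourier transform $O(|\xi|^{-(n-1)/2})$ \cite[Ch.~VIII]{St}. This applies uniformly to the surfaces $\theta={\rm const}$. Write $\cF$ and $\nabla\cF$ as superpositions of such densities, and note that $\|g\|_1\le C|g|_{BV}$. We get
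\begin{equation}\label{decay}
|\e^{-1}\hat\cF(\xi)|\le C|\xi|^{-(n-1)/2}\min\Big(\|g\|_1,\frac{|g|_{BV}}{\e|\xi|}\Big).
\end{equation}
By Parseval's identity in $s$, the variance of $\e^{n-1}\sum_m\cF_me^{-i\xi\cdot x_m}$ is
\[
\sum_{k\in\Z^n\setminus\{0\}}|\e^{-1}\hat\cF(\xi+2\pi k/\e)|^2 .
\]
Let $\mathcal Q=[-\pi/\e,\pi/\e)^n$. By \eqref{decay}, the terms with $\xi+2\pi k/\e\notin\mathcal Q$ add up to at most
\begin{equation}\label{var}
C\e^{n-1}\sum_{k\ne0}|k|^{1-n}\min\big(\|g\|_1,|g|_{BV}/|k|\big)^2\le C\e^{n-1}\|g\|_1|g|_{BV}.
\end{equation}
For $\xi=0$ there are no other terms. This proves the second assertion.

Let $\Upsilon$ be the Fourier transform of $\mathbf 1_Q$. The variance in $H^{-1}$ of the functional $W\mapsto\e^{n-1}\sum\cF_m[W]_{m,L}$ is obtained by integrating the scalar variance against $(1+|\xi|^2)^{-1}|\Upsilon(L\e\xi)|^2$. Since $n\ge3$, this weight has integral at most $C(L\e)^{2-n}$. So the terms \eqref{var} contribute at most $C\e L^{2-n}\|g\|_1|g|_{BV}$. In the other terms $\xi=\xi'-2\pi k/\e$ with $\xi'\in\mathcal Q$ and $k\neq0$, so that $|\xi|\ge\pi/\e$. Also $\sum_k|\Upsilon(L(\e\xi'-2\pi k))|^2\le C$. These terms contribute at most
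\[
C\e^2\|g\|_1^2\int_{\mathcal Q}|\xi'|^{1-n}d\xi'\le C\e\|g\|_1^2 .
\]

Finally, the mean of the functional is $\e^{-1}\int\cF W_L\,dx$, where $W_L(x)$ is the average of $W$ over $x+L\e Q$. We have $\|W_L-W\|_{\R^n}\le CL\e\|W\|_{H^1}$, and $\|V\|_\Sigma^2\le C\|V\|_{\R^n}\|V\|_{H^1}$ for all $V$. Together with integration along the normals, this gives
\[
\Big|\e^{-1}\int\cF W_L\,dx-\int_\R g\int_\Sigma\chi W\Big|\le C(L\e)^{1/2}\|g\|_1\|W\|_{H^1}.
\]
The three bounds prove the first assertion. \qed

\end{document}
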